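# A short proof of the main results of Geometric Complexity Theory V

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulmuley's *Geometric Complexity Theory V* studies NNL, the problem of constructing a Noether normalization of a succinctly specified variety. We give a short proof of its main results. We show that:

1. In characteristic zero, the categorical quotient of any representation of $SL_m$, with $m$ fixed, is explicit.
2. NNL for this quotient is solvable in deterministic polynomial time.
3. The quotient of the space of matrix tuples by simultaneous conjugation is explicit (in Mulmuley's relaxed sense when the characteristic is positive).
4. NNL for this quotient is solvable in deterministic polynomial time in every characteristic.
5. NNL for every explicit variety, in zero or large characteristic, is solvable in deterministic quasi-polynomial time if the permanent is hard to approximate.

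The original statements of (2) and (4) allow superpolynomial time, and that of (4) excludes small characteristics. Here both follow from one elementary lemma about the substitution $z\mapsto qz$.

## 1. Introduction

Noether's Normalization Lemma presents a variety as a finite cover of a variety in a small affine space. Mulmuley [M] asked whether such a presentation can be computed quickly when the variety is given by a small circuit and its ambient space has exponential dimension. His main results are Theorems 1.1–1.9 of [M]. We prove all nine, without using any lemma of [M] or any earlier hitting-set or polynomial-factoring theorem. The standard results that we do use are stated in Section 3.

**Notation.** The field $K$ is algebraically closed. Constants in the circuits that we output are rational in characteristic zero. In characteristic $p$ they lie in an extension of $\mathbb F_p$ of logarithmic degree, and running times may depend polynomially on $\log p$. A *symbolic determinant* is the determinant of a matrix of affine forms. *Limits* are taken in the Zariski topology on coefficient vectors. Over $\mathbb C$ this gives the infinitesimally close approximation of [M].

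### 1.1 The problem NNL

Let $R$ be a finitely generated graded subalgebra of a polynomial ring, with size parameter $n$. An *s.s.o.p.* (small system of parameters) is a set $S\subseteq R$ of $\mathrm{poly}(n)$ homogeneous elements, given by circuits of polynomial degree and bit-size, such that $R$ is integral over $K[S]$. It is:

- an *e.s.o.p.* if it can be computed in polynomial time;
- *separating* if it distinguishes any two points of $\operatorname{spec}R$.

NNL is the problem of constructing an s.s.o.p. The prefix *quasi* replaces $\mathrm{poly}(n)$ by $2^{\mathrm{polylog}(n)}$.

A family of varieties $W_n$ is *explicit* if one can compute in polynomial time a circuit for a polynomial
$$F(v,x)=\sum_j f_j(v)g_j(x),\qquad x=(x_1,\dots,x_n),$$
such that $W_n$ is the closure of the image of $v\mapsto (f_j(v))_j$. Here the $f_j$ are homogeneous, the $g_j$ are linearly independent, and all degrees are polynomial in $n$. The coordinate ring of $W_n$ is $R=K[f_j]$.

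The family is *strongly explicit* if $F$ is given as a symbolic determinant. The elements of an s.s.o.p. must then be given in that form too. An s.s.o.p. is *strict* if its elements are homogeneous components of specializations $F(v,b)$.

The basic example is $F=\det(vX)$, where $X$ is an $m\times m$ variable matrix and $v$ acts linearly on its $m^2$ entries. It defines the cone over the orbit closure $\Delta[\det,m]$. Here a strict s.s.o.p. amounts to a short list of matrices such that every nonzero form in the cone is nonzero on at least one of them.

### 1.2 A Monte Carlo algorithm

**Theorem 1.1** (cf. [M, Theorems 1.1, 1.2]). *In any characteristic, a strict separating s.s.o.p. for an explicit variety can be constructed in randomized polynomial time, with exponentially small probability of error.*

### 1.3 The ring of matrix invariants

For a representation $V$ of $G$, put $V/G=\operatorname{spec}K[V]^G$. This quotient is strongly explicit if one can compute in polynomial time a symbolic determinant $F(v,x)$ whose coefficients in $x$ belong to and generate $K[V]^G$. In the *relaxed sense*, the coefficients need only form a separating set of invariants.

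**Theorem 1.2** (cf. [M, Theorems 1.3, 1.4]). *Let $G=SL_m(K)$ act on $V=M_m(K)^r$ by simultaneous conjugation, and let $n=rm^2$.*

*(a) $V/G$ is strongly explicit in characteristic zero, and strongly explicit in the relaxed sense in every characteristic.*

*(b) $K[V]^G$ has a separating e.s.o.p. in every characteristic.*

In [M], part (b) is obtained with a quasi-prefix, for characteristic outside $[2,\lfloor m/2\rfloor]$.

### 1.4 The general ring of invariants

Let $K$ have characteristic zero, and let $V$ be an $n$-dimensional rational representation of $G=SL_m(K)$. As in [M], $V$ is specified by the multiplicities of its Weyl modules and is given the standard monomial basis.

**Theorem 1.3** (cf. [M, Theorems 1.5, 1.6]). *For fixed $m$, the quotient $V/G$ is strongly explicit, and $K[V]^G$ has a separating e.s.o.p.*

The time bound for NNL in [M] is $n^{O(\log\log n)}$.

### 1.5 Noether normalization vs. hardness

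Let $P_\nu$ be a multilinear integer polynomial in $\nu$ variables whose coefficients are computable in time $2^{\mathrm{poly}(\nu)}$. Call $P_\nu$ *$\epsilon$-hard* over $K$ if it is not a limit of symbolic determinants of size at most $2^{\nu^\epsilon}$. Call the family *hard* if this holds for some $\epsilon>0$ and all large $\nu$. The hypothesis on the permanent in [M] says that the permanents, padded with unused variables, form a hard family.

**Theorem 1.4** (cf. [M, Theorems 1.7–1.9]).

*(a) If a hard family exists in characteristic zero, then every explicit variety has a strict separating quasi-e.s.o.p. The same holds when $\operatorname{char}K$ exceeds a suitable polynomial in $n$, provided the one polynomial $P_\nu$ used by the algorithm, with $\nu=\mathrm{polylog}(n)$, is $\epsilon$-hard over $K$.*

*(b) Conversely, in characteristic zero, a strict quasi-e.s.o.p. for $\Delta[\det,m]$ yields a hard family.*

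### 1.6 Proof technique

The unconditional algorithms in [M] rest on two different hitting-set theorems: [FS1] for matrix invariants and [FSS] for fixed $m$. The first application is due to Forbes and Shpilka [FS2], who also simplified the treatment of matrix invariants in characteristic zero. Derksen and Makam [DM] later showed how to separate two *given* tuples in any characteristic.

The closest earlier work dates from 2026.

- OpenAI constructed polynomial-size matrix hitting points for noncommutative formulas, in characteristic zero [O1] and in positive characteristic [O2].
- Bhardwaj et al. [B+] treat noncommutative branching programs and sums of powers in characteristic zero, using logarithms, iterated integrals and a Wronskian estimate.
- Lu [Lu] constructs a fixed family of polynomials spanning every small cyclic module, in zero or large characteristic. He deduces a polynomial-size separating family of matrix invariants over $\mathbb C$. His proof uses a block encoding, a differential operator, and an exterior-power argument showing that its stable subspaces are constant.

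Our Theorem 2.1 is a spanning statement of Lu's kind, and it too is proved by studying stable subspaces. The family is read off from one finite product. The proof is a triangular elimination, valid in all characteristics, with no encoding, exterior powers, power series or multiplicity estimate. The elimination is modelled on classical arguments for iterated sums and integrals [Ka, DDMS], versions of which appear in [B+]. I have consulted only the abstracts of [O1, O2]. I believe that [O2] also uses a multiplicative shift, and I claim no priority for that device or for polynomial-size hitting sets.

Theorem 2.1 is applied twice. A subalgebra of $M_m\times M_m$ gives Theorem 1.2(b). A product of copies of $K$ gives the e.s.o.p. of Theorem 1.3, once Cayley's $\Omega$-process is written as a finite weighted sum.

The remaining arguments are short forms of known ones. Theorem 1.1 follows the idea of Heintz and Schnorr [HS]. Theorem 1.4 uses the generator of [NW, KI]. We replace the factoring theorem used in [M] by Newton iteration for a single root (cf. [Bü, DSY]).

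### Organization of the paper

Section 2 proves the spanning theorem, and Section 3 lists the standard facts. Theorems 1.1 and 1.4 are proved in Section 4, Theorem 1.2 in Section 5, and Theorem 1.3 in Section 6.

## 2. Black-box spanning sets

In this section we construct polynomially many noncommutative polynomials that can stand in for all words of a given length.

Let $X_1,\dots,X_r$ be noncommuting variables and $q,z,t$ central variables. Put
$$H_j=\prod_{l=0}^{j-1}\Big((1-q^lz)^r+t\sum_{i=1}^r(1-q^lz)^{r-i}X_i\Big),\tag{1}$$
with the factors ordered from left to right. Let $\mathcal H(r,D,c)\subseteq\mathbb Z\langle X_1,\dots,X_r\rangle$ consist of the coefficients of the monomials $t^cq^az^b$ in the $H_j$ with $j<(c+1)D$. Its elements are homogeneous of degree $c$. There are $\mathrm{poly}(r,D,c)$ of them, because $\deg_qH_j\le rj^2$ and $\deg_zH_j\le rj$.

**Theorem 2.1.** *Let $A_1,\dots,A_r$ lie in an associative unital $K$-algebra $\mathcal A$ of dimension at most $D$. Then the elements $h(A)$, $h\in\mathcal H(r,D,c)$, have the same linear span as the products $A_{i_1}\cdots A_{i_c}$.*

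For the proof we need two lemmas. Let $k=K(q)$ and $L=k(z)$, and let $\sigma$ be the $k$-automorphism of $L$ given by $z\mapsto qz$.

**Lemma 2.2.** *If $g\in L$ and $g-\sigma g=\sum_{i=1}^r c_i(1-z)^{-i}$ with $c_i\in k$, then $g\in k$ and all $c_i$ vanish.*

*Proof.* Suppose $g$ has a pole $\alpha\ne0$ in $\bar k$. Let $j_0$ and $j_1$ be the least and greatest integers $j$ for which $q^j\alpha$ is a pole of $g$. Then $g-\sigma g$ has poles at the two distinct points $q^{j_0-1}\alpha$ and $q^{j_1}\alpha$. But its only possible pole is $1$.

So $g$ is a Laurent polynomial. Then $g-\sigma g$ has no pole at $1$, and all $c_i$ vanish. Finally, $\sigma g=g$ forces $g\in k$, since $q$ is not a root of unity. Q.E.D.

**Lemma 2.3.** *Let $N_1,\dots,N_r$ be endomorphisms of a finite-dimensional $k$-space $E$, all sufficiently long products of which vanish. On $L\otimes_kE$ put*
$$T=\Big(1+\sum_{i=1}^r(1-z)^{-i}N_i\Big)\circ\sigma .$$
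*Then every $T$-stable $L$-subspace $U$ is stable under each $N_i$.*

*Proof.* We use induction on $\dim E$, and may assume $U\neq0$. Choose a basis of $E$ in which all $N_i$ are strictly upper triangular. Choose $0\ne u\in U$ whose last nonzero coordinate occurs as early as possible, and scale that coordinate to $1$. The vector $Tu-u\in U$ vanishes in this and all later positions. By minimality, $Tu=u$.

The $a$-th coordinate of this equation reads
$$u_a-\sigma u_a=\sum_i(1-z)^{-i}(N_i\sigma u)_a .$$
The coefficients $(N_i\sigma u)_a$ involve only the $u_b$ with $b>a$. If those lie in $k$, then Lemma 2.2 gives $u_a\in k$ and $(N_iu)_a=0$ for all $i$. Descending on $a$, we find that $u\in E$ and $N_iu=0$ for all $i$.

Now apply the induction hypothesis to $E/ku$ and $U/Lu$. Q.E.D.

*Proof of Theorem 2.1.* Each $h(A)$ is a combination of products of length $c$. For the other inclusion, let $E=\mathcal A\otimes_K k[t]/(t^{c+1})$, and let $N_i$ be left multiplication by $tA_i$. Then $\dim_kE\le(c+1)D$.

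Let $U$ be the $L$-span of the vectors $T^j1$ with $j<(c+1)D$. The map $T$ is additive and satisfies $T(au)=\sigma(a)Tu$ for $a\in L$. So once some $T^j1$ lies in the span of its predecessors, that span is $T$-stable. This happens for some $j\le\dim E$, and hence $U$ is $T$-stable. By Lemma 2.3, $U$ contains every $t^cA_{i_1}\cdots A_{i_c}$.

Write $B=1+t\sum_i(1-z)^{-i}A_i$. Then
$$T^j1=B\cdot\sigma(B)\cdots\sigma^{j-1}(B)=H_j(A)\prod_{l<j}(1-q^lz)^{-r}.$$
Taking coefficients of $t^c$ shows that $A_{i_1}\cdots A_{i_c}$ lies in the $L$-span of the $h(A)$. All these vectors are defined over $K$, so it lies in their $K$-span. Q.E.D.

## 3. Noether's Normalization Lemma and other standard facts

In this section we state the results taken from the literature, apart from textbook algebra.

**(F1) Normalization** [Hi, DK, MFK]. Let $R$ be a finitely generated nonnegatively graded algebra with $R_0=K$. Let $S$ be a finite set of homogeneous elements of positive degree whose only common zero on $\operatorname{spec}R$ is the vertex. Then $R$ is integral over $K[S]$. This applies in particular when $S$ is separating.

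For reductive $G$, the ring $K[V]^G$ is finitely generated and $V\to V/G$ is onto. Thus a set of invariants is separating if it distinguishes every pair of vectors distinguished by some invariant.

**(F2) Generators.** In characteristic zero:

- Matrix invariants are generated by the traces of words of length at most $m^2$ [Pr, Ra].
- If an $n$-dimensional representation of $SL_m$, $m\geq2$, has matrix entries of degree at most $d$, where $d\ge1$, then its invariants are generated in degree at most $nm^2d^{2m^2}$ [De].

**(F3) Circuits** [Va, MV, MP, VSBR]. A *branching program* is an acyclic graph with affine edge labels. It computes the sum, over source–sink paths, of the ordered products of the labels.

- In commuting variables, branching programs, weakly skew circuits and symbolic determinants can be converted into one another in polynomial time, over any field.
- Programs can be added, multiplied and substituted into one another with polynomial overhead.
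- In a program or a circuit, extracting the homogeneous components of degree at most $e$ costs a factor $\mathrm{poly}(e)$.
- A polynomial of degree at most $e$ with a circuit of size $s$ is a symbolic determinant of size $(se)^{O(\log e)}$, for $e\geq 2$.

Each $h\in\mathcal H(r,D,c)$ has a noncommutative branching program over $\mathbb Z$, constructible in time $\mathrm{poly}(r,D,c)$. Indeed, run through the factors of (1), recording in the vertex the exponents of $t,q,z$ accumulated so far.

**(F4) Bézout's inequality** [He]. Define the degree of a closed subset of affine space as the sum of the degrees of its irreducible components. Then $\deg(Y\cap Y')\le\deg Y\cdot\deg Y'$.

## 4. NNL for explicit varieties

In this section we prove Theorems 1.1 and 1.4.

Let $F$ define $W=W_n$. Choose $s=\mathrm{poly}(n)$, with $s\ge4$, bounding the degrees of $F,f_j,g_j$, as well as the circuit size and the number of variables of $F(v,x)-F(v',x)$. Let $\mathcal D$ be the closure of the set of polynomials in $x$ obtained from this difference by specializing $v$ and $v'$. A set $H\subseteq K^n$ *hits* $\mathcal D$ if no nonzero member of $\mathcal D$ vanishes on all of $H$.

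**Lemma 4.1.** *If a finite set $H$ hits $\mathcal D$, then the homogeneous components of positive degree of the polynomials $F(v,b)$, $b\in H$, form a separating set $S$, and $R$ is integral over $K[S]$.*

*Proof.* For distinct $w,w'\in W$, the polynomial $\sum_j(w_j-w'_j)g_j(x)$ is nonzero, and it lies in $\mathcal D$ by continuity. So it is nonzero at some $b\in H$. This value is the difference between the values of $F(v,b)\in R$ at $w$ and at $w'$. Hence some homogeneous component of $F(v,b)$, necessarily of positive degree, separates $w$ from $w'$. Integrality follows from (F1). Q.E.D.

By (F3), circuits for $S$ are computable from $H$ in polynomial time, and they can be taken to be symbolic determinants when $F$ is one. It remains to construct $H$.

### 4.1 A Monte Carlo algorithm

*Proof of Theorem 1.1.* We have $\dim\mathcal D\le s$, and also $\deg\mathcal D\le s^s$. To see the latter, note that a general affine subspace of codimension $\dim\mathcal D$ meets the image of the parametrization in $\deg\mathcal D$ points. Its preimage is cut out by at most $s$ equations of degree at most $s$, so by (F4) it has at most $s^s$ components.

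Fix $\Lambda\subseteq K$ with $|\Lambda|=2s$. Let $H$ consist of $s+1$ blocks, each of $s^2$ independent uniform points of $\Lambda^n$. Let $\mathcal D_i$ be the set of members of $\mathcal D$ vanishing on the first $i$ blocks. It is a linear section of $\mathcal D$, so it has at most $s^s$ components.

In each component other than $\{0\}$, pick a nonzero polynomial. By the Schwartz–Zippel lemma, it vanishes on the whole next block with probability at most $2^{-s^2}$. The probability that this ever happens is at most $(s+1)s^s2^{-s^2}\le2^{-s}$.

If it never happens, each block lowers the dimension of every component other than $\{0\}$. Then $\mathcal D_{s+1}=\{0\}$, and Lemma 4.1 applies. Q.E.D.

### 4.2 Conditional derandomization

Put $\kappa=\lceil\log_2s\rceil$, and let $P$ be multilinear in $\nu\ge\kappa$ variables. Choose a prime $\pi\in[\nu,2\nu]$, and let $Y=\{0,\dots,\nu-1\}\times\mathbb F_\pi$. Let $Y_1,\dots,Y_n\subseteq Y$ be the graphs of $n$ distinct polynomials over $\mathbb F_\pi$ of degree less than $\kappa$. Then $|Y_i|=\nu$, and $|Y_i\cap Y_j|<\kappa$ for $i\ne j$. Define
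$$H=\big\{(P(a|_{Y_1}),\dots,P(a|_{Y_n})):\ a\in\{0,\dots,s\nu\}^Y\big\}.$$

**Lemma 4.2.** *Suppose $\operatorname{char}K$ is zero or exceeds $s\nu$. If $H$ does not hit $\mathcal D$, then $P$ is a limit of polynomials of degree at most $\nu$ with circuits of size $(s\nu)^{O(1)}$.*

*Proof.* Let $0\ne f\in\mathcal D$ vanish on $H$. The polynomial $f(P(y|_{Y_1}),\dots,P(y|_{Y_n}))$ has degree at most $s\nu$ and vanishes on a grid of side $s\nu+1$. So it is zero.

Make the substitutions $x_j=P(y|_{Y_j})$ one at a time, and let the $i$-th be the first to produce zero. Just before that step, specialize $x_{i+1},\dots,x_n$ and the $y$-variables outside $Y_i$, keeping the polynomial nonzero. Writing $y$ for $y|_{Y_i}$ and $\xi$ for $x_i$, we obtain
$$g(y,\xi)=f(Q_1(y),\dots,Q_{i-1}(y),\xi,b_{i+1},\dots,b_n)\ne0,\qquad g(y,P(y))=0 .$$
Each $Q_j$ is multilinear in fewer than $\kappa$ variables, so it has at most $s$ monomials.

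Since $\deg_\xi g\le s$, Taylor's formula gives a least $e\ge1$ with $(\partial_\xi^eg)(y,P)\neq0$. Put $\tilde g=\partial_\xi^{e-1}g$, so that $\tilde g(y,P)=0$. Choose $a\in K^\nu$ with $\gamma=(\partial_\xi\tilde g)(a,P(a))\ne0$, and define
$$p_0=P(a),\qquad p_{j+1}=p_j-\gamma^{-1}\tilde g(y,p_j).$$

Let $\mathfrak m$ be the ideal of the point $a$. If $p_j-P\in\mathfrak m^{j+1}$, then $\tilde g(y,p_j)=(p_j-P)u$ with $u\equiv\gamma\pmod{\mathfrak m}$. Hence
$$p_{j+1}-P=(p_j-P)(1-u/\gamma)\in\mathfrak m^{j+2}.$$
By induction, $P$ is the truncation of $p_\nu$ to degree at most $\nu$ in $y-a$.

Now freeze $i$, $e$, $a$, $\gamma$, $p_0$, the $Q_j$ and the $b_j$. The same recipe can be applied to any polynomial $f'$ of degree at most $s$ in place of $f$. This defines a polynomial map $\Phi$ on coefficient vectors, with $\Phi(f)=P$.

If $f'$ has a circuit of size $s$, then $\Phi(f')$ has one of size $(s\nu)^{O(1)}$. Indeed, by interpolation $\tilde g$ is a linear combination of the $g(y,\xi+j)$ with $0\le j\le s$. The iteration uses $\nu$ copies of $\tilde g$, and the truncation is covered by (F3).

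Since $f$ is a limit of such $f'$, continuity of $\Phi$ proves the lemma. Q.E.D.

*Proof of Theorem 1.4(a).* We may assume $\epsilon\le1$, and we may enlarge $s$ beyond any fixed constant. Take $\nu=\kappa^{\lceil2/\epsilon\rceil}$ and $P=P_\nu$. Then $H$ is computable in time $2^{\mathrm{polylog}(s)}$.

If $H$ failed to hit $\mathcal D$, then by Lemma 4.2 and (F3), $P$ would be a limit of symbolic determinants of size
$$(s\nu)^{O(\log\nu)}=2^{O(\kappa\log\kappa)}\le2^{\nu^\epsilon}.$$
This contradicts hardness. Now apply Lemma 4.1. Q.E.D.

### 4.3 Equivalence

*Proof of Theorem 1.4(b).* Suppose that, for large $m$, the list $\mathcal B_m$ of matrices is computable in time $2^{(\log_2m)^a}$, where $a\geq1$ is an integer. Given a large $\nu$, put $m=2^{\lfloor(\nu-1)^{1/a}\rfloor}$. Then $|\mathcal B_m|<2^\nu$ and $m>\nu$.

Select $\nu+1$ entries $x_0,\dots,x_\nu$ of $X$. For multilinear $P$, put $\hat P=x_0^mP(x_1/x_0,\dots,x_\nu/x_0)$. Vanishing of $\hat P$ on $\mathcal B_m$ imposes fewer than $2^\nu$ rational linear conditions on the $2^\nu$ coefficients of $P$. So a nonzero integer solution $P_\nu$ can be found in time $2^{O(\nu)}$.

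If $P_\nu$ were a limit of symbolic determinants of size $m$, homogenizing them would put $\hat P_\nu$ in the cone over $\Delta[\det,m]$. This contradicts the defining property of $\mathcal B_m$. Since $m\ge2^{\nu^{1/(2a)}}$ for large $\nu$, the family is hard. Q.E.D.

## 5. NNL for the ring of matrix invariants

In this section we prove Theorem 1.2. Let $U=(U_1,\dots,U_r)$ be a tuple of variable $m\times m$ matrices, and let $D=2m^2$. Let $S$ consist of the coefficients of $\tau,\dots,\tau^m$ in the polynomials
$$\det(1-\tau h(U)),\qquad h\in\mathcal H(r,D,c),\quad 1\le c<D.$$
These are polynomially many homogeneous invariants of degree at most $mD$.

The entries of $h(U)$ have small branching programs, obtained by replacing each vertex of the program for $h$ by $m$ copies. By (F3), symbolic determinants for all elements of $S$ are therefore computable in polynomial time.

**Lemma 5.1.** *The set $S$ is separating.*

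The proof includes the classical Brauer–Nesbitt argument, which [M] also invokes.

*Proof.* Suppose $S$ agrees on the tuples $A$ and $A'$. Let $\mathcal A\subseteq M_m\times M_m$ be the unital algebra generated by the pairs $C_i=(A_i,A_i')$. The span of the words of length at most $c$ grows strictly until it equals $\mathcal A$. So the words of length less than $D$ span $\mathcal A$. By Theorem 2.1, so does the set $Q$ consisting of $1$ and the elements $h(C)$.

The two projections make $K^m$ into two $\mathcal A$-modules. Let $E_1,\dots,E_k$ be the distinct simple $\mathcal A$-modules, and let $e_i\in\mathbb Z$ be the difference of the multiplicities of $E_i$ as a composition factor of the two. Our assumption gives
$$\prod_i\det(1-\tau b\mid E_i)^{e_i}=1\quad\text{in }K[[\tau]],\qquad b\in Q.\tag{2}$$

Suppose the $e_i$ are not all zero. In characteristic $p$, if $p$ divides all of them, we may divide them by $p$ and retain (2), since $u^p=1$ implies $u=1$. So we may assume that some $e_j$ is nonzero in $K$.

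The coefficient of $\tau$ in (2) gives $\sum_ie_i\operatorname{tr}(b\mid E_i)=0$ for $b\in Q$, and hence for all $b\in\mathcal A$. By Wedderburn's theorem, $\mathcal A$ maps onto $\prod_i\operatorname{End}(E_i)$. So some $b$ has trace $1$ on $E_j$ and trace $0$ on the other $E_i$, a contradiction.

Thus the two modules have the same composition factors. Put $A$ and $A'$ in block triangular form along composition series. Conjugating by a diagonal one-parameter subgroup and passing to the limit removes the off-diagonal blocks without changing the value of any invariant. The two resulting tuples are conjugate. (Conjugation by $GL_m$ and by $SL_m$ has the same orbits.) Hence all invariants agree on $A$ and $A'$. Q.E.D.

*Proof of Theorem 1.2.* Part (b) follows from Lemma 5.1 and (F1). The polynomial $\sum_{f\in S}x_ff(U)$ then proves strong explicitness in the relaxed sense.

In characteristic zero take, following [FS2],
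$$F(U,x)=\sum_{c=1}^{m^2}\operatorname{tr}\prod_{j=1}^c\Big(\sum_{i=1}^rx_{j,i}U_i\Big).$$
It has a small branching program. Its coefficients in $x$ are the traces of the words of length at most $m^2$, which generate $K[V]^G$ by (F2). Q.E.D.

## 6. NNL for the general ring of invariants

In this section we prove Theorem 1.3. The characteristic is zero and $m$ is fixed. The case $m=1$ is trivial, so let $m\geq 2$.

The standard monomial basis realizes a Weyl module $V_\lambda$, where $\lambda_m=0$, as the span of explicit products of minors of an $m\times m$ matrix $Y$. These have degree $|\lambda|$, and $g$ acts by $\varphi(Y)\mapsto\varphi(g^{\mathsf T}Y)$. This formula makes sense for every $g\in M_m(K)$. So the representation extends to a multiplicative polynomial map $\rho:M_m(K)\to\operatorname{End}(V)$ over $\mathbb Q$.

The $SL_2$ of the highest root shows that $\dim V_\lambda\geq\lambda_1+1$. Hence $|\lambda|\le d:=mn$, and $\rho$ has degree at most $d$. For an integer matrix $g$, we compute $\rho(g)$ by linear algebra on polynomials of degree at most $d$ in $m^2$ variables. This takes polynomial time.

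Put $\ell=nm^2d^{2m^2}$, and let $\Gamma$ be the set of $m\times m$ matrices with entries in $\{0,\dots,d\ell\}$. Both $\ell$ and $|\Gamma|$ are polynomial in $n$.

### 6.1 Averaging by a finite sum

**Lemma 6.1.** *One can compute in polynomial time rational weights $w_g$, $g\in\Gamma$, such that*
$$\mathcal Rf(v)=\sum_{g\in\Gamma}w_g\,f(\rho(g)v)$$
*is a projection from the polynomials of degree at most $\ell$ onto the invariants of degree at most $\ell$.*

*Proof.* Let $Z$ be a variable $m\times m$ matrix, and let $\Omega=\det(\partial/\partial Z_{ij})$ be Cayley's operator (cf. [Hi]). If $\det(Z)^k=\sum a_\alpha Z^\alpha$, then $c_k:=\Omega^k(\det^k)=\sum a_\alpha^2\,\alpha!>0$. For a polynomial $\varphi(Z)$ put
$$I(\varphi)=\sum_{k\ge0}c_k^{-1}(\Omega^k\varphi)(0).$$
By homogeneity, $I(\det^k)=1$ for all $k$. By the chain rule, $\Omega(\varphi(Zg))=\det(g)\,(\Omega\varphi)(Zg)$. So $I$ is unchanged by the substitution $Z\mapsto Zg$ for $g\in G$.

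Let $w_g$ be the value of $I$ on the Lagrange interpolation polynomial of the point $g$ of the grid $\Gamma$. It is computable in polynomial time, as the number of variables is fixed. For $\deg f\le\ell$, the polynomial $\varphi_v(Z)=f(\rho(Z)v)$ has degree at most $d\ell$, so $\mathcal Rf(v)=I(\varphi_v)$.

Since $\varphi_{\rho(g)v}(Z)=\varphi_v(Zg)$, the polynomial $\mathcal Rf$ is invariant.

If $f$ is itself invariant, then $\varphi_v(gZ)=\varphi_v(Z)$ for $g\in G$. Hence $\varphi_v(Z)=\varphi_v(\operatorname{diag}(\det Z,1,\dots,1))$ for invertible $Z$, and so for all $Z$. This is a polynomial in $\det Z$. Therefore $I(\varphi_v)$ is its value at the identity matrix, which is $f(v)$. Q.E.D.

### 6.2 Proof of Theorem 1.3

The map $\mathcal R$ preserves homogeneous degree. By Lemma 6.1 and (F2), the invariants $\mathcal R\mu$, for monomials $\mu$ of degree $1,\dots,\ell$, generate $K[V]^G$. Up to nonzero multinomial factors, they are the coefficients in $x$ of
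$$F(v,x)=\sum_{c=1}^{\ell}\sum_{g\in\Gamma}w_g\Big(\sum_{i=1}^nx_i\,(\rho(g)v)_i\Big)^c .$$
This expression has polynomial size. So $V/G$ is strongly explicit by (F3).

Next, read each $h\in\mathcal H(n,2|\Gamma|,c)$ as a commutative polynomial on $V$, and put
$$S=\{\mathcal Rh:\ h\in\mathcal H(n,2|\Gamma|,c),\ 1\le c\le\ell\}.$$
These are polynomially many homogeneous invariants. By (F3), symbolic determinants for them are computable in polynomial time.

Suppose $S$ agrees on $v$ and $v'$. In the algebra $\mathcal A=K^\Gamma\times K^\Gamma$, take the elements
$$A_i=\Big(\big((\rho(g)v)_i\big)_{g\in\Gamma},\ \big((\rho(g)v')_i\big)_{g\in\Gamma}\Big)$$
and the linear functional $\theta(a,a')=\sum_gw_g(a_g-a'_g)$. For $\deg f\le\ell$ we have
$$\theta(f(A))=\mathcal Rf(v)-\mathcal Rf(v').$$
So $\theta$ kills every $h(A)$. By Theorem 2.1 it kills $\mu(A)$ for every monomial $\mu$ of degree $1,\dots,\ell$. Thus all the generators $\mathcal R\mu$ agree on $v$ and $v'$.

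Hence $S$ is separating, and by (F1) it is an e.s.o.p. Q.E.D.

## 7. Discussion

Both unconditional algorithms work because the values of the invariants at two given points are governed by one algebra of polynomial dimension. Theorem 2.1 spans every such algebra without knowing it in advance. No comparable algebra is known for $\Delta[\det,m]$, and by Theorem 1.4(b) a strict solution there would prove a lower bound.

We have not treated the supplementary results of [M] on space bounds, parallel algorithms, quivers and other reductive groups, or the converse in Theorem 1.4 in positive characteristic.
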